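\documentclass{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conventions}{Conventions}
\numberwithin{equation}{section}

\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\gitq}{/\!/}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
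\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\tr}{tr}

\title[Quotients by jet groups and quivers with multiplicities]{Quotients by jet groups and moduli of semistable representations of quivers with multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly when the semistable representations of a quiver over $k[\e]/(\e^{m+1})$, for $m\geq 1$, have a moduli space. This happens if and only if King's moduli space is smooth, and the moduli space is then its $m$-th jet scheme. Strictly semistable representations are allowed and no assumption is made on stabilisers. In particular, a connected quiver has such moduli spaces for all rank vectors and stability parameters if and only if it is Dynkin or extended Dynkin.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
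\tableofcontents

\section{Introduction}

For any quiver $Q$, dimension vector $d$ and stability parameter $\rho$, reductive Geometric Invariant Theory (GIT) produces a moduli space $M$ of $\rho$-semistable representations \cite{King}. If vector spaces are replaced by free modules over $A=k[\e]/(\e^{m+1})$, one obtains representations of the \emph{quiver with multiplicity} $(Q,m)$, and the group of base changes is no longer reductive. Hamilton, Hoskins and Jackson \cite[Thm C]{HHJ24} used their affine Non-Reductive GIT to construct a quasi-projective moduli space, with a projective completion, for the representations whose reduction modulo $\e$ is $\rho$-stable. They assume that $\rho\neq0$, that there are no strictly semistable representations of $Q$ of dimension $d$, and that certain automorphism groups are reductive.

The theory has since been extended to relative and stack-theoretic settings \cite{HHJ26,Modin,CM}, and Hoskins, Jackson and Vernet \cite{HJV} have constructed moduli spaces for multiplicities which vary with the vertex. These constructions take place over loci where the unipotent stabilisers have constant dimension. For a representation $\phi$ of $Q$ we have $\End(\phi\otimes A)=\End(\phi)\otimes A$, so this dimension jumps as a stable representation degenerates to a decomposable one. In particular, for constant multiplicity $m\geq1$, the stabiliser assumption of \cite[Thm A]{HJV} again says that there are no strictly semistable representations.

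This paper asks whether King's theorem holds with multiplicities once all these assumptions are dropped. We show that it does not, and we find the exact condition under which it does. A jump in the stabilisers is harmless in itself: the only obstruction is a singular point of $M$, and every singular point is an obstruction. Where stable representations degenerate to strictly semistable ones our quotients are not good quotients, so they cannot come from the theories above.

The existence proof uses elementary modifications, as in Langton's work \cite{Langton}, and realises a representation and its modification as two limits of one family. It refines results about rings of invariants. The invariants of jet groups were computed for adjoint representations by Ra\"is--Tauvel \cite{RT} and Eisenbud--Frenkel \cite[Appendix]{Mustata}, and for a large class of coregular representations by Linshaw--Schwarz--Song \cite{LSS}, from whom we take the use of Luna slices on jet schemes. The non-existence proof uses the work of Bocklandt \cite{Bocklandt} and Bocklandt--Le Bruyn--Symens \cite{BLS} on quiver singularities. It also uses the principle, found in Arzhantsev--Celik--Hausen \cite{ACH}, that a quotient map with non-open image obstructs categorical quotients.

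\medskip
\noindent\textbf{Main results.} Write $J_m$ for the functor of $m$-jets. If a reductive group $G$ acts on $S$, then the group $J_mG=G(A)$ acts on $J_mS$. Our first result concerns actions \emph{of quiver type}, meaning that every slice representation is a space of quiver representations (Definition \ref{def:type}).

\begin{mainthm}[Quotients by jet groups]\label{thmA}
Let $m\geq1$, and let $\pi:S\to M$ be the good quotient of an action of quiver type of $G$ on a smooth variety $S$.
\begin{enumerate}[(i)]
\item If $M$ is smooth, then $q:=J_m\pi:J_mS\to J_mM$ is surjective and is a categorical quotient by $J_mG$ in the category of separated algebraic spaces. This remains true after any \'etale base change on $J_mM$.
\item If $M$ is singular, then $J_mS$ has no categorical quotient by $J_mG$ in any full subcategory of algebraic spaces which contains the quasi-projective varieties.
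\end{enumerate}
\end{mainthm}

Now let $M$ be King's moduli space for $(Q,d,\rho)$, with stable locus $M^s$. The \emph{truncation} of a representation $\Phi$ of $(Q,m)$ is $\phi=\Phi/\e\Phi$, and we call $\Phi$ \emph{semistable} if $\phi$ is $\rho$-semistable. By a \emph{moduli space} we mean a separated algebraic space which corepresents the moduli functor among separated algebraic spaces.

\begin{mainthm}[Moduli of semistable representations with multiplicities]\label{thmB}
Let $Q$, $d$ and $\rho$ be arbitrary, let $m\geq1$, and let $M_0\subseteq M$ be open.
\begin{enumerate}[(i)]
\item The semistable rank $d$ representations of $(Q,m)$ whose truncation maps to $M_0$ have a moduli space if and only if $M_0$ is smooth.
\item In that case the moduli space is the smooth quasi-projective variety $J_mM_0$. Each of its points comes from a representation, and it has an explicit projective completion.
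\item Suppose that $M^s\neq\emptyset$. Then these representations have a good quotient in the category of varieties if and only if $M_0\subseteq M^s$, and this quotient is then geometric.
\end{enumerate}
\end{mainthm}

Thus there is always a moduli space over the smooth locus of $M$, and there is none over any larger open set. The case $M=M^s$ recovers the moduli spaces of \cite[Thm C]{HHJ24}. The theorem gives a moduli space of all semistable representations for every $d$ and $\rho$ when $Q$ is Dynkin or extended Dynkin, and this characterises such quivers (Corollary \ref{cor:tame}).

Our last result holds whether or not $M$ is smooth. It shows that the above notion of semistability is the one given by invariant theory, and it describes what survives of King's construction in general. Let $X\subseteq\Rep(Q,m,d)$ be the semistable locus. Let $P$ be the Proj of the graded ring of $\rho$-semi-invariants on $\Rep(Q,m,d)$, which we do not assume to be finitely generated.

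\begin{mainthm}[Universal property of semi-invariants]\label{thmC}
Let $Q$, $m$, $d$ and $\rho$ be arbitrary.
\begin{enumerate}[(i)]
\item A representation lies in $X$ if and only if some semi-invariant of weight $n\rho$, with $n>0$, is non-zero on it. Hence there is a natural morphism $p:X\to P$.
\item Every invariant morphism from $X$ to a variety is the composite of $p$ with a morphism defined on an open neighbourhood of $p(X)$. The latter is unique up to shrinking the neighbourhood.
\end{enumerate}
\end{mainthm}

As in \cite{HHJ24}, the multiplicity is the same at every vertex; we make no claim about the varying multiplicities of \cite{HJV}.

\subsection*{Structure of the paper.} Section \ref{sec:prelim} collects the facts we need about jets and quiver moduli. Section \ref{sec:mod} introduces elementary modifications and proves Theorem \ref{thmC}. The two parts of Theorem \ref{thmA} are proved in Sections \ref{sec:smooth} and \ref{sec:sing}. Section \ref{sec:app} deduces Theorem \ref{thmB} and gives examples.

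\begin{conventions}
The field $k$ is algebraically closed of characteristic zero. Algebraic spaces are of finite type over $k$, varieties are reduced and separated, and points are $k$-points unless we say otherwise. A \emph{categorical quotient in a category} $\mathcal C$ is an invariant morphism to an object of $\mathcal C$ through which every invariant morphism to an object of $\mathcal C$ factors uniquely. Quivers are finite and may have loops and oriented cycles.
\end{conventions}

\section{Jet schemes and local models for quiver moduli}\label{sec:prelim}

\subsection{Jet schemes}
The jet scheme of a $k$-scheme $T$ of finite type is defined by $(J_mT)(R)=T(R\otimes A)$. It is affine over $T$, and smooth over $T$ if $T$ is smooth. The functor $J_m$ preserves fibre products, and $J_mT'=J_mT\times_TT'$ when $T'\to T$ is \'etale. Consequently it preserves smooth surjections and \'etale locally trivial principal bundles. An \emph{arc} is a $k[[\e]]$-point. On a smooth variety every jet lifts to an arc.

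\subsection{Quiver moduli}
The group $G_d=\prod_{v\in Q_0}\GL_{d_v}$ acts on the space $\Rep(Q,d)$ of $d$-dimensional representations. We identify $\chi\in\ZZ^{Q_0}$ with the character $\prod_v\det(g_v)^{\chi_v}$ and put $\chi(d)=\sum_v\chi_vd_v$. A stability parameter is an element $\rho\in\ZZ^{Q_0}$, possibly zero, with $\rho(d)=0$. A representation $\phi$ is $\rho$-semistable if $\rho(\dim\phi')\geq0$ for all subrepresentations $\phi'$. We use the following results.
\begin{enumerate}[(F1)]
\item A representation is $\rho$-semistable if and only if a semi-invariant of weight $n\rho$, for some $n>0$, is non-zero on it. The semistable locus has a quasi-projective good quotient $M$, and its closed orbits are the direct sums of stable representations \cite{King}.
\item For $\rho=0$ the closed orbits are the semisimple representations, and the invariants are generated by traces of oriented cycles \cite[Thm 1]{LP}.
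\item Suppose that $Q$ is strongly connected and is not an oriented cycle, and that all $d_v>0$. If $d_v\leq\sum_{t(a)=v}d_{s(a)}$ and $d_v\leq\sum_{s(a)=v}d_{t(a)}$ for every $v$, then there is a simple representation of dimension $d$ \cite[Thm 4]{LP}.
\item At $\bigoplus_iE_i^{\oplus d'_i}$, with the $E_i$ stable and pairwise non-isomorphic, the stabiliser is $G_{d'}$ and the slice representation is $\Rep(Q',d')$. Here the \emph{local quiver} $Q'$ has $\dim\Ext^1(E_i,E_j)$ arrows from $i$ to $j$ \cite{LP,AL}.
\end{enumerate}

The rank $d$ representations of $(Q,m)$ are parametrised by $\Rep(Q,m,d)=J_m\Rep(Q,d)$, with its action of $G_{m,d}=J_mG_d$. A family over a scheme $T$ is a representation in locally free $\cO_T\otimes A$-modules, so it is given Zariski locally by a morphism to $\Rep(Q,m,d)$, unique up to $G_{m,d}$. Hence a moduli space for an invariant open subset is the same as a categorical quotient of that subset in the category of separated algebraic spaces.

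\subsection{Actions of quiver type}

\begin{definition}[Quiver type]\label{def:type}
Let a reductive group $G$ act on a smooth variety $S$ with a quasi-projective good quotient $\pi:S\to M$. The action is \emph{of quiver type} if, for each $x\in S$ with closed orbit, the pair $(G_x,\,T_xS/T_x(Gx))$ is isomorphic to $(G_{d'},\Rep(Q',d'))$ for some quiver $Q'$ and some $d'$ with positive entries.
\end{definition}

By (F4), King's quotient and its restrictions to open subsets of $M$ are of quiver type.

In the situation of the definition, put $y=\pi(x)$, $V=\Rep(Q',d')$ and $Y=V\gitq G_{d'}$. Luna's slice theorem \cite{Luna} gives a \emph{chart} at $y$. This consists of pointed \'etale maps $(M,y)\leftarrow(M',y')\to(Y,0)$ and a $G$-isomorphism $S\times_MM'\cong G\times^{G_{d'}}(V\times_YM')$ over $M'$. Taking jets, as in \cite[\S3]{LSS}, gives an isomorphism over $J_mM'$
\begin{equation}\label{eq:chart}
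J_mS\times_{J_mM}J_mM'\;\cong\;J_mG\times^{G_{m,d'}}\bigl(J_mV\times_{J_mY}J_mM'\bigr).
\end{equation}
So for any $B\to J_mM'$, invariant morphisms and closed invariant subsets for $J_mS\times_{J_mM}B$ correspond to those for $J_mV\times_{J_mY}B$.

The conjugacy class of $G_x$ divides $M$ into finitely many locally closed \emph{strata}. In a chart, the stratum through $y$ corresponds to the fixed subspace $V^{G_{d'}}$. Its dimension at $y$ is therefore the number $\ell(Q')$ of loops of $Q'$.

\section{Elementary modifications and semi-invariants}\label{sec:mod}

In this section we exhibit pairs of representations which no invariant morphism to a separated space can distinguish. Fix a decomposition $d=d'+d''$, and write the matrix of each arrow in the corresponding block form. Given blocks $\alpha,\beta,\gamma,\delta$ with entries in $A$, define two curves in $\Rep(Q,m,d)$ with parameter $s$ by
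\begin{equation}\label{eq:mod}
\Phi_s=\begin{pmatrix}\alpha&\beta\\(\e+s)\gamma&\delta\end{pmatrix},\qquad
\Phi'_s=\begin{pmatrix}\alpha&(\e+s)\beta\\ \gamma&\delta\end{pmatrix}.
\end{equation}
We call $\Phi_0'$ an \emph{elementary modification} of $\Phi_0$. Any representation whose truncation has a subrepresentation of dimension $d'$ takes the form $\Phi_0$ in suitable bases.

For $s\neq0$ the element $\e+s$ is a unit of $A$, and $\Phi_s=\operatorname{diag}(1,\e+s)\cdot\Phi'_s$. Characters of $G_{m,d}$ factor through $G_d$, and the weight $\chi$ of a non-zero semi-invariant $h$ satisfies $\chi(d)=0$ because scalars act trivially. Therefore
\begin{equation}\label{eq:weight}
h(\Phi_s)=s^{-\chi(d')}\,h(\Phi'_s).
\end{equation}

The second half of the next proof combines this identity with the use of factoriality in \cite{ACH}.

\begin{proof}[Proof of Theorem \ref{thmC}]
(i) If the truncation $\phi$ of $\Phi$ is semistable, we pull back a semi-invariant from $\Rep(Q,d)$ using (F1). Otherwise we can write $\Phi=\Phi_0$ with $\rho(d')<0$. Then \eqref{eq:weight} shows that every semi-invariant of weight $n\rho$ with $n>0$ vanishes at $\Phi$.

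(ii) Let $f:X\to W$ be an invariant morphism to a variety, let $\Phi\in X$, and choose an affine open neighbourhood $W_0$ of $f(\Phi)$. For $u\in k[W_0]$, write $f^*u=g/h$ in lowest terms. Then $g$ and $h$ are semi-invariants of a common weight $\chi$, and $h$ has no zero on $f^{-1}(W_0)$.

Suppose that $\phi$ has a subrepresentation of dimension $d'$ with $\rho(d')=0$, and write $\Phi=\Phi_0$ accordingly. The truncation of $\Phi'_0$ is an extension of two semistable representations, so $\Phi'_0\in X$. Since $f(\Phi_s)=f(\Phi'_s)$ for general $s$ and $W$ is separated, we have $f(\Phi_0)=f(\Phi'_0)$. Thus $h$ is non-zero at both points, and \eqref{eq:weight} gives $\chi(d')=0$.

It follows that $\phi$ is $(N\rho-\chi)$-semistable for $N\gg0$. By (F1) there are $n>0$ and a semi-invariant $h'$ of weight $n(N\rho-\chi)$ with $h'(\Phi)\neq0$. Hence
\[f^*u=\frac{gh^{n-1}h'}{h^nh'}\]
is a ratio of semi-invariants of weight $nN\rho$ whose denominator is non-zero at $\Phi$. Applying this to generators of $k[W_0]$ gives a morphism from a neighbourhood of $p(\Phi)$ to $W_0$. Its composite with $p$ agrees with $f$ generically, hence wherever it is defined. Since $P$ is integral, $p$ is dominant and $W$ is separated, these local morphisms are unique and glue.
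\end{proof}

\section{Quotients over the smooth locus}\label{sec:smooth}

In this section we prove Theorem \ref{thmA}(i), by first treating the local models.

\subsection{Set-up}
Let $V=\Rep(Q,d)$ for any $Q$ and $d$, with affine quotient $\pi:V\to Y=V\gitq G_d$. Let $B\to J_mY$ be an \'etale morphism from a connected affine scheme, and write
\[q:X_B:=J_mV\times_{J_mY}B\longrightarrow B\]
for the projection. Fix a $G_{m,d}$-invariant morphism $f:X_B\to W$ to a separated algebraic space. If $x$ is an arc in $V$ and $b\in B$ lies over the $m$-jet of $\pi(x)$, we write $f(x,b)$ for $f(x\bmod\e^{m+1},b)$.

\begin{proposition}[Quotient of a smooth local model]\label{prop:local}
If $Y$ is an affine space, then $q$ is surjective and $f$ factors uniquely through $q$.
\end{proposition}

The proof needs two lemmas, neither of which requires $Y$ to be smooth.

\subsection{Arcs and families of arcs}

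\begin{lemma}[Arcs with the same invariants]\label{lem:arcs}
If $x,x'\in V(k[[\e]])$ satisfy $\pi(x)=\pi(x')$, then $f(x,b)=f(x',b)$.
\end{lemma}

\begin{proof}
Suppose that two $k[[s]]$-points $\Phi_s,\Phi'_s$ of $J_mV$ are conjugate over $k((s))$. They have the same image in $J_mY$. This image lifts uniquely to $B$ through any given point $b$ over its closed point. As $f$ is invariant and $W$ is separated, we obtain
\begin{equation}\label{eq:limit}
f(\Phi_0,b)=f(\Phi'_0,b).
\end{equation}

View $x$ as a lattice, preserved by the arrows, in a representation over $k((\e))$. Intersecting the lattice with a Jordan--H\"older filtration makes $x$ block triangular, and a one-parameter subgroup of $G_d$ degenerates $x$ to its block diagonal part. This does not change $\pi(x)$, nor by \eqref{eq:limit} does it change $f(x,b)$. We may therefore assume that $x$ and $x'$ are semisimple over $k((\e))$. They have the same traces, so they are isomorphic over $k((\e))$. Thus they come from two lattices $L,L'$ in one representation.

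The lattices $L_i=L+\e^iL'$ are preserved by the arrows and satisfy $\e L_i\subseteq L_{i+1}\subseteq L_i$. We have $L_i=L$ for $i\gg0$ and $L_i=\e^iL'\cong L'$ for $i\ll0$. So we may assume that $\e L\subseteq L'\subseteq L$. Choose decompositions at each vertex with $L=N_1\oplus N_2$ and $L'=N_1\oplus\e N_2$. In the resulting bases,
\[x=\begin{pmatrix}\alpha&\beta\\ \e\gamma&\delta\end{pmatrix},\qquad x'=\begin{pmatrix}\alpha&\e\beta\\ \gamma&\delta\end{pmatrix}.\]
Now apply \eqref{eq:limit} to the curves \eqref{eq:mod}.
\end{proof}

The next lemma is a two-dimensional form of the classical construction of a lattice in a representation with integral traces.

\begin{lemma}[Lifting families of arcs]\label{lem:lift}
For every $y=y(s,\e)\in Y(k[[s]][\e])$ there are $N\geq1$ and $x\in V(k[[s,\e]])$ with $\pi(x)=y(s^N,\e)$.
\end{lemma}

\begin{proof}
The field $\overline{k((s))}(\e)=\bigcup_Nk((s^{1/N}))(\e)$ is $C_1$ by Tsen's theorem. Over a perfect $C_1$ field, every homogeneous space of a connected linear algebraic group has a rational point, by theorems of Steinberg and Springer \cite[III, \S\S2.3--2.4]{Serre}. This applies to the closed orbit in the geometric fibre of $\pi$ over $y$, which is Galois stable because it is unique. So after replacing $s$ by $s^N$, there is a semisimple representation $E=\bigoplus_vF^{d_v}$ over $F=k((s))(\e)$ which maps to $y$.

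Let $D$ be the localisation of $k[[s]][\e]$ at $(s,\e)$, a regular local ring of dimension two with fraction field $F$. Let $\Lambda\subseteq\End_F(E)$ be the image of the path algebra $D\otimes kQ$. The trace of a path is an element of $k[Y]$ evaluated at $y$, so $\tr(\Lambda)\subseteq D$. The trace form on the semisimple algebra $F\Lambda$ is non-degenerate, since its kernel is a nil ideal. Choose a basis of $F\Lambda$ inside $\Lambda$. Then $\Lambda$ lies in the $D$-span of the dual basis, so it is a finite $D$-module.

Thus $\Lambda\cdot\bigoplus_vD^{d_v}$ is a finite $D$-module spanning $E$, and its double dual $L\subseteq E$ is again preserved by $\Lambda$. The summand of $L$ at each vertex is reflexive, hence free. Choosing bases gives $x\in V(D)\subseteq V(k[[s,\e]])$ as required.
\end{proof}

\subsection{Constructing the quotient}

\begin{proof}[Proof of Proposition \ref{prop:local}]
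As $Y$ is an affine space, $B$ is smooth and irreducible, and each $k[[s]]$-point of $J_mY$ comes from a point of $Y(k[[s]][\e])$. By Lemma \ref{lem:lift}, every $k[[s]]$-point of $B$ lifts to $X_B$ after a substitution $s\mapsto s^N$. In particular $q$ is surjective, which gives uniqueness.

\emph{Step 1: $f$ descends generically.} By generic smoothness, $\pi$ is smooth over a dense open subset $Y^\circ\subseteq Y$. Its preimages $B^\circ\subseteq B$ and $X^\circ\subseteq X_B$ are dense, and $X^\circ\to B^\circ$ is a smooth surjection. Given $(\Phi,b),(\Phi',b)\in X^\circ$, lift $\Phi'$ to an arc $x'$. By smoothness of $\pi$, we can lift $\Phi$ to an arc $x$ with $\pi(x)=\pi(x')$. Lemma \ref{lem:arcs} gives $f(\Phi,b)=f(\Phi',b)$. Since $X^\circ\times_{B^\circ}X^\circ$ is reduced and $W$ is separated, $f|_{X^\circ}$ descends to a morphism $g:B^\circ\to W$.

\emph{Step 2: $f$ is constant on every fibre of $q$.} Let $(\Phi,b),(\Phi',b)\in X_B$, and lift $\Phi,\Phi'$ to $x,x'\in V(k[\e])$. Choose $\xi\in V$ such that $\pi(\phi+s\xi)\in Y^\circ$ for general $s$, where $\phi$ is the truncation of $\Phi$. Using addition in the affine space $Y$, put
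\[y=\pi(x+s\xi)+\pi(x')-\pi(x)\in Y(k[s,\e]).\]
Lemma \ref{lem:lift} gives $x''\in V(k[[s,\e]])$ with $\pi(x'')=y(s^N,\e)$. Because $\pi(x)\equiv\pi(x')$ modulo $\e^{m+1}$, the $k[[s]]$-points of $J_mV$ defined by $x+s^N\xi$ and $x''$ have the same image in $J_mY$. Lift this image to $B$ through $b$; its generic point lies in $B^\circ$. By Step 1 and separatedness, $f(x,b)=f(x''|_{s=0},b)$. Finally $\pi(x''|_{s=0})=\pi(x')$, so Lemma \ref{lem:arcs} gives $f(x''|_{s=0},b)=f(x',b)$.

\emph{Step 3: $g$ extends to $B$.} Let $\Gamma\subseteq B\times W$ be the reduced closure of the graph of $g$. Since $X^\circ$ is dense in the smooth variety $X_B$, the morphism $(q,f)$ factors through $\Gamma$. Any $(b,w)\in\Gamma$ is the closed point of a $k[[s]]$-point of $\Gamma$ whose generic point lies on the graph of $g$. After a substitution $s\mapsto s^N$, its projection to $B$ lifts to $X_B$. By separatedness, $w$ is then a value of $f$ on $q^{-1}(b)$. So Step 2 shows that $\Gamma\to B$ is bijective.

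Being separated and quasi-finite over $B$, the space $\Gamma$ is a scheme. The map $\Gamma\to B$ is birational and $B$ is normal, so it is an isomorphism by Zariski's main theorem. The composite $B\cong\Gamma\to W$ is the required morphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}(i)]
In each chart the cone $Y$ is smooth at its vertex, so it is an affine space. Let $B\to J_mM$ be \'etale and let $f$ be an invariant morphism from $J_mS\times_{J_mM}B$ to a separated algebraic space. Choose an \'etale cover of $B$ by connected affine schemes $B_i$, each of which is \'etale over $B\times_{J_mM}J_mM'$ for some chart. By \eqref{eq:chart} and Proposition \ref{prop:local}, over each $B_i$ the map $q$ is surjective and $f$ descends. By surjectivity the descended morphisms agree on $B_i\times_BB_j$, so they glue to a unique morphism on $B$.
\end{proof}

\begin{remark}[Separatedness is needed]
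Take the oriented cycle with two vertices, with $d=(1,1)$, $\rho=0$ and $m=1$. Then $q:A^2\to A$ is multiplication, and $q^{-1}(\e)$ is the disjoint union of the closed orbits of $(1,\e)$ and $(\e,1)$. So $q$ lifts to an invariant morphism to the plane $A$ with the point $\e$ doubled, which separates these two orbits.
\end{remark}

\subsection{Projective completion}\label{subsec:completion}
Let $\overline M$ be a projective completion of $M$. For open subsets of King's moduli space one can use the GIT quotient of $\PP(\Rep(Q,d)\oplus k)$ described in \cite[\S2.5]{HHJ24}. Write $J_m\overline M=\Spec_{\overline M}\mathcal A$. Rescaling $\e$ gives the finitely generated algebra $\mathcal A$ a non-negative grading with $\mathcal A_0=\cO_{\overline M}$. If $z$ is a new variable of degree one, then $\Proj_{\overline M}\mathcal A[z]$ is projective and contains $J_m\overline M$ as the locus $z\neq0$. The closure of $J_mM$ in it is our projective completion. When $M$ is smooth and projective of dimension $n$, this is a bundle over $M$ of weighted projective spaces $\PP(1^{n+1},2^n,\dots,m^n)$, where exponents denote repeated weights.

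\section{Non-existence of quotients over singular points}\label{sec:sing}

In this section we prove Theorem \ref{thmA}(ii). Throughout, $m\geq1$.

\subsection{Generic singularities of quiver quotients}
Let $d$ have positive entries, and put $V=\Rep(Q,d)$ and $Y=V\gitq G_d$. Splitting off the fixed subspace gives $V=V^{G_d}\oplus V'$ and $Y=\Aff^{\ell(Q)}\times Y'$, where $Y'=V'\gitq G_d$. Consider the condition
\begin{equation}\label{eq:star}
Y\text{ is singular and }\dim\Sing Y\leq\ell(Q).\tag{$*$}
\end{equation}
As $\Sing Y'$ is a cone, this says that $\Sing Y'=\{0\}$. The following is in essence the classification of isolated singularities in \cite{BLS}. We need to keep track of gradings, so we include a proof, which follows \cite{Bocklandt,BLS}.

\begin{proposition}[Segre cones]\label{prop:segre}
Grade $k[Y]$ by giving each arrow a positive degree. If \eqref{eq:star} holds, then $Y\cong\Aff^r\times\Sigma$, where $\Sigma$ is the cone of decomposable tensors in $k^{n_1}\otimes\dots\otimes k^{n_l}$, with $l\geq2$ and $n_1,n_2\geq2$. The coordinates on $\Aff^r$ and on the tensor product can be taken homogeneous of positive degree.
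\end{proposition}

\begin{proof}
We use induction on $|Q_0|$. By (F2), $Y'$ is the product of the corresponding cones for the strongly connected components of $Q$. By \eqref{eq:star} all but one of these cones are points, so we may assume that $Q$ is strongly connected. For a vertex $w$, let $\ell_w$ be its number of loops. Put $i_w=\sum_{t(a)=w}d_{s(a)}$ and $o_w=\sum_{s(a)=w}d_{t(a)}$, omitting loops from both sums.

\emph{Step 1: removing vertices.} In two situations, $V\gitq\GL_{d_w}$ is equivariantly a representation space of a quiver without the vertex $w$.
\begin{enumerate}[(a)]
\item Suppose that $\ell_w=0$ and $d_w\geq\min(i_w,o_w)$. By the fundamental theorems for $\GL_{d_w}$, we may replace the arrows at $w$ by the paths of length two through $w$.
\item Suppose that $\ell_w=1$ and $\min(i_w,o_w)=1$; by duality say $o_w=1$. Let $c$ be the loop and $b:w\to w'$ the other outgoing arrow, so that $d_{w'}=1$. The $\GL_{d_w}$-invariants of the arrows at $w$ are generated by $\tr c^{j+1}$ and the entries of $bc^ja$, where $0\leq j<d_w$ and $a\neq c$ ends at $w$. These take arbitrary values, as one sees by taking $c$ to be a companion matrix for which the $bc^j$ form a basis. So we may replace the arrows at $w$ by the paths $bc^ja$ and by $d_w$ new loops at $w'$.
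\end{enumerate}
With the evident degrees on the new arrows, neither move changes the graded ring $k[Y]$. Neither decreases the number of loops, so \eqref{eq:star} is preserved. By induction we may assume that neither move applies.

\emph{Step 2: all $d_v$ equal $1$.} Suppose instead that the largest entry $d_v$ is at least $2$. The quiver is not a single vertex with at most one loop, since $Y$ is singular. It is not a longer oriented cycle, since (a) does not apply at $v$.

Let $e_v$ be the unit vector at $v$. We claim that $d-e_v$ satisfies the inequalities in (F3). They are automatic at vertices with loops. If $\ell_w=0$, then $i_w\geq d_w+1$, and passing to $d-e_v$ lowers $i_w$ by the number $j$ of arrows $v\to w$. This is harmless if $j\leq1$, while if $j\geq2$ the new value is at least $2(d_v-1)\geq d_v\geq d_w$. The same argument applies to $o_w$.

So there are simple representations $E$ and $E'$ of dimensions $e_v$ and $d-e_v$. We can choose them non-isomorphic, because $v$ has a loop if $d=2e_v$. By the Euler form,
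\[\dim\Ext^1(E,E')=(\ell_v-1)(d_v-1)+o_v,\qquad \dim\Ext^1(E',E)=(\ell_v-1)(d_v-1)+i_v.\]
Both numbers are at least $2$. For $\ell_v=0$ this is because (a) does not apply, and for $\ell_v=1$ it is because (b) does not apply. For $\ell_v\geq2$ the only exception would be a single vertex with $\ell_v=d_v=2$, but then $Y\cong\Aff^5$ is smooth.

By (F4), the local model of $Y$ at $E\oplus E'$ is the product of an affine space with a cone of matrices of rank at most one, having at least two rows and two columns. So this point is singular. It does not lie in $\Aff^{\ell(Q)}\times\{0\}$, whose points have a simple summand of multiplicity $d_v$. This contradicts \eqref{eq:star}.

\emph{Step 3: the toric case.} Now each loop contributes a factor $\Aff^1$, so we delete the loops and assume that $Y$ has an isolated singularity. The ring $k[Y]$ is spanned by the monomials whose exponents $(u_a)_{a\in Q_1}$ form a non-negative \emph{circulation}, meaning that inflow equals outflow at each vertex. The non-negative real circulations form a cone $\sigma$ of dimension $n=|Q_1|-|Q_0|+1$. It suffices to identify $Y$ with $\Sigma$ in such a way that the coordinates are non-constant monomials.

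If one inequality $u_a\geq0$ follows from the others, contracting $a$ leaves the monoid of non-negative integral circulations unchanged. It creates no loop, as $Y$ has no factor $\Aff^1$. So we may assume that the arrows correspond bijectively to the facets of $\sigma$. A simple oriented cycle of length $j$ spans an extremal ray of $\sigma$, lying on exactly $|Q_1|-j$ facets. The corresponding one-dimensional torus orbit in $Y$ consists of smooth points, so this number equals $n-1$. Thus $j=|Q_0|$: every simple oriented cycle visits all the vertices.

Fix one such cycle. An arrow not parallel to one of its arrows would give a shorter cycle. Hence $Q$ is an oriented cycle with multiple arrows, say $n_1,\dots,n_l$ of them, and $Y=\Sigma$. As $Y$ is singular, at least two of the $n_i$ exceed $1$, and we reorder the tensor factors.
\end{proof}

\subsection{Jets which every quotient must contain}
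Let $C$ be the cone of $2\times2$ matrices with determinant zero. The next lemma is a simple instance of the dimension counts in \cite{Mustata}.

\begin{lemma}[Extending functions]\label{lem:hartogs}
Every regular function on $J_m(C\setminus\{0\})$ extends uniquely to $J_mC$.
\end{lemma}

\begin{proof}
The fibre of $J_mC$ over $0$ is $\Aff^4$ if $m=1$, and $J_{m-2}C\times\Aff^4$ if $m\geq2$. By induction this fibre has dimension $3m+1$, and $J_mC$ has dimension $3m+3$. As $J_mC$ is cut out by $m+1$ equations in $\Aff^{4m+4}$, it is a complete intersection, hence Cohen--Macaulay. Functions therefore extend uniquely across the fibre, which has codimension two.
\end{proof}

\begin{proposition}[Extra points]\label{prop:extra}
In the setting of Theorem \ref{thmA}, suppose that $M$ is singular. Suppose that $q=h\circ f$, where $f:J_mS\to Z$ is an invariant morphism to an algebraic space and $h:Z\to J_mM$. Then $h(Z)$ contains a point outside $q(J_mS)$.
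\end{proposition}

\begin{proof}
\emph{Step 1: a line of jets.} Take a component of $\Sing M$ of maximal dimension. Some stratum contains a dense open subset of it; let $y$ lie in this subset, and choose a chart at $y$. Then $\ell(Q')\geq\dim\Sing M$. The cone $\Sing Y$ attains its dimension at $0$, so \eqref{eq:star} holds for $(Q',d')$. Apply Proposition \ref{prop:segre}, giving every arrow degree one.

We identify $C$ with the intersection of $\{0\}\times\Sigma$ and the coordinate subspace $k^2\otimes k^2\otimes e_1\otimes\dots\otimes e_1$. Then $C$ is preserved by the scaling action on $Y$, and $C\setminus\{0\}$ lies in the smooth locus $Y^{sm}$. Let $I$ be the $2\times2$ identity matrix. Since $\e^{2m}=0$ in $A$, the line
\[L=\{t\e^mI\mid t\in k\}\]
lies in $J_mC$. For $t\neq0$ the jet $t\e^mI$ does not lift to an arc in $Y$. Indeed, the determinant of these four coordinates vanishes on $Y$, whereas on a lift it would have leading term $t^2\e^{2m}$.

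The chart identifies the jets and arcs based at $0\in Y$ with those based at $y\in M$. It also identifies the completed local rings of $J_mY$ and $J_mM$ at the two constant jets. So we may view $L$ as a line in $J_mM$. Every jet in $q(J_mS)$ lifts to an arc because $S$ is smooth, so $L\setminus\{0\}$ is disjoint from $q(J_mS)$. It remains to show that $h(Z)$ meets $L\setminus\{0\}$.

\emph{Step 2: evaluating invariants on $L$.} Let $R=\bigoplus_nR_n$ be the ring of $G_{m,d'}$-invariant polynomials on $J_mV$, graded by degree. By Theorem \ref{thmA}(i), applied to the preimage of $Y^{sm}$ in $V$, each element of $R$ descends to a function on $J_mY^{sm}$. Restrict this function to $J_m(C\setminus\{0\})$ and extend it by Lemma \ref{lem:hartogs}. This defines a homomorphism $R\to k[J_mC]$, whose composite with $k[J_mY]\to R$ is restriction. It is graded, since each step commutes with scaling.

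Restricting to $L$ gives $\theta:R\to k[t]$. If $c$ is the largest degree of the four coordinates on $C$, then elements of $\theta(R_n)$ vanish to order at least $n/c$ at $t=0$. So $\theta$ extends to a local homomorphism
\[\hat\theta:\hat R:=\prod_nR_n\longrightarrow k[[t]].\]

\emph{Step 3: a formal curve in $Z$.} By \eqref{eq:chart}, $f$ induces an invariant morphism on $J_mV\times_{J_mY}J_mM'$. The point $o=(0,y')$ is fixed by $G_{m,d'}$, and its infinitesimal neighbourhoods are those of $0\in J_mV$. Choose an \'etale map $Z_0\to Z$ from an affine scheme, with a point over the image of $o$. On each infinitesimal neighbourhood of $o$ our morphism lifts uniquely to $Z_0$ through this point, and by uniqueness the lifts are invariant. Together they give a homomorphism $\cO(Z_0)\to\hat R$. Composing with $\hat\theta$ gives a morphism $\Spec k[[t]]\to Z_0$.

Since $h\circ f=q$, the induced map $\hat\cO_{J_mM,y}\cong\hat\cO_{J_mY,0}\to\hat R$ is the completion of $k[J_mY]\to R$. By Step 2, the composite $\Spec k[[t]]\to Z_0\to J_mM$ is therefore the germ of $L$ at $0$. So the image of $Z_0$ contains the generic point of $L$. This image is constructible, and hence contains all but finitely many points of $L$.
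\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}(ii)]
Suppose that $f:J_mS\to Z$ is a categorical quotient in such a category. The variety $T=(J_mM)_{\mathrm{red}}$ is quasi-projective and $J_mS$ is reduced, so $q=h\circ f$ for a unique $h:Z\to T$. By Proposition \ref{prop:extra} there is a point $b\in h(Z)\setminus q(J_mS)$. But $q$ is also an invariant morphism to the quasi-projective variety $T\setminus\{b\}$, so it factors through a morphism $Z\to T\setminus\{b\}$. By uniqueness this morphism is $h$, a contradiction.
\end{proof}

\section{Application to moduli spaces}\label{sec:app}

\subsection{Quivers with multiplicities}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $S$ be the preimage of $M_0$ in the semistable locus of $\Rep(Q,d)$. The representations in question form the open subset $J_mS\subseteq\Rep(Q,m,d)$. So (i) and (ii) follow from Theorem \ref{thmA} and Section \ref{subsec:completion}.

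For (iii), suppose first that $M_0\subseteq M^s$. By Luna's theorem, $S\to M_0$ is a principal bundle for $G_d$ modulo scalars. Hence $q$ is a principal bundle for $G_{m,d}/A^\times$, and so it is a good and geometric quotient.

Conversely, a good quotient is categorical, so if one exists then $M_0$ is smooth and the quotient is $q$. Suppose that $y\in M_0\setminus M^s$. Take a chart at $y$ and write $V=V^{G_{d'}}\oplus V'$. Since $M^s$ is dense in $M$, the stratum through $y$ has positive codimension, so $V'$ contains a closed orbit $O\neq\{0\}$. The group $G_{m,d'}$ acts on $\e^mV'$ through $G_{d'}$. Thus $\{0\}$ and $\e^mO$ are disjoint closed invariant subsets of $J_mV$. They have the same image in $J_mY$, because $V'$ has no linear invariants and $\e^{2m}=0$. By \eqref{eq:chart}, some fibre of $q$ contains two disjoint non-empty closed invariant subsets, which is impossible for a good quotient.
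\end{proof}

Domokos \cite[Thm 3.1]{Domokos} proved that a connected quiver is Dynkin or extended Dynkin if and only if all its moduli spaces $M$ are smooth. Theorem \ref{thmB} therefore gives the following.

\begin{corollary}[Representation type]\label{cor:tame}
Let $Q$ be connected and $m\geq1$. The semistable representations of $(Q,m)$ have a moduli space for every $d$ and $\rho$ if and only if $Q$ is Dynkin or extended Dynkin.
\end{corollary}

For other quivers, the answer for given $d$ and $\rho$ can be read off from the finitely many local quivers, using the smoothness criterion of \cite{Bocklandt}.

\begin{example}[Kronecker quivers]
Let $Q$ have $r\geq3$ arrows from one vertex to another, and take $d=(2,2)$ and $\rho=(-1,1)$. There are two local quivers at strictly semistable points. One has two vertices of dimension $1$, each with $r-1$ loops, joined by $r-2$ arrows in each direction. The other has a single vertex of dimension $2$ with $r-1$ loops.

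For $r=3$ both have smooth quotient, and $M$ is classically the space $\PP^5$ of plane conics. The moduli space for $(Q,m)$ is $J_m\PP^5$, and $\Phi$ is sent to the conic $\det(z_1\Phi_1+z_2\Phi_2+z_3\Phi_3)=0$ over $A$. For $r\geq4$ the first local quiver has singular quotient, so there is no moduli space for any $m\geq1$.
\end{example}

\subsection{Vector bundles on thickened curves}
Theorem \ref{thmA} also applies to other moduli problems with the same local structure.

\begin{corollary}
Let $\mathcal C$ be a smooth connected projective curve of genus $g\geq2$, and let $r\geq2$ and $m\geq1$. Consider the vector bundles on $\mathcal C\times\Spec A$ whose restriction to $\mathcal C$ is semistable of rank $r$ and degree $e$. They have a moduli space if and only if $\gcd(r,e)=1$ or $g=r=2$.
\end{corollary}

\begin{proof}
The stack of semistable bundles on $\mathcal C$ is $[S/\GL_N]$ for a smooth open subset $S$ of a Quot scheme, with projective good quotient $M$. The bundles in the statement form the stack $[J_mS/J_m\GL_N]$. At a polystable bundle $E$ the stabiliser is $\operatorname{Aut}(E)$ and the slice is $\Ext^1(E,E)$, so the action is of quiver type. By \cite{NR}, $M$ is smooth exactly in the listed cases.
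\end{proof}

\end{document}
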